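# On evolution equations invariant under a projective transformation group: classification in all orders from one symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the analytic evolution equations of arbitrary order that are invariant under projective transformations of both $x$ and $u$ and admit at least one higher Lie-Bäcklund symmetry. The order of this symmetry is not prescribed, and it may depend on $x$, $t$ and $u$. The equations form exactly three hierarchies. We construct these and determine the full symmetry algebra of every member. This settles the 7th-order problem left open by Euler, Euler and Oliveri. We also prove, with no invariance assumption, that an evolution equation with one higher symmetry can be fully nonlinear only if its order is two, three or five.

## 1 Introduction

In [1], Euler, Euler and Oliveri studied evolution equations that are invariant under the transformation

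$$u\mapsto\frac{\alpha_1u+\beta_1}{\alpha_2u+\beta_2},\qquad x\mapsto\frac{\gamma_1x+\delta_1}{\gamma_2x+\delta_2},\qquad t\mapsto t+\epsilon, \tag{1.1}$$

where both coefficient matrices lie in $SL(2)$. In terms of the Schwarzian derivative

$$S=\{u,x\}=\frac{u_{3x}}{u_x}-\frac32\frac{u_{xx}^2}{u_x^2},$$

they singled out three fully nonlinear equations:

$$u_t=u_xS^{-1/2}, \tag{1.2a}$$

$$u_t=u_xS^{5/6}\Big(S_{xx}-\frac54\frac{S_x^2}{S}+\frac23S^2\Big)^{-2/3}, \tag{1.2b}$$

$$u_t=u_xS^{5/6}\Big(S_{xx}-\frac54\frac{S_x^2}{S}-\frac83S^2\Big)^{-2/3}. \tag{1.2c}$$

Their classification covers the orders up to six, and the quasilinear 7th-order equations with a symmetry of order nine. The fully nonlinear 7th-order case was left open. Euler and Euler [2] have since classified the 5th-order equations $u_t=u_x\Phi(S,S_x,S_{xx})$ with a 7th-order symmetry, and they report symmetries of orders $7,11,13,\dots$ for (1.2b) and (1.2c). In [3] they ask whether $u_t=u_{(2k+1)x}^{-k/(k+1)}$ is symmetry-integrable for any $k\ge3$. For $k=3$ they exclude symmetries up to order 19.

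The closest results in arbitrary order need other hypotheses. Sanders and Wang [4] classified homogeneous polynomial equations (see also [5]). Bilge [6] proved quasilinearity for equations of order $n\ge7$ that have a nontrivial conserved density of order $n+1$. Mizrahi and Bilge [7] went on to obtain polynomiality in the top three derivatives from the integrability conditions.

Here we treat all orders and assume only one higher symmetry. We show that an equation invariant under (1.1) has such a symmetry if and only if it belongs to the hierarchy of (1.2a), (1.2b) or (1.2c). Our tool is the symbolic method of Gel'fand and Dikii, as developed in [4, 5], together with a theorem of Beukers [8]. We apply it first to the Taylor coefficients of the equation at an arbitrary jet. This shows that the equation is regular along the curves $u=x^w$, where a second expansion determines it completely.

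In **Section 2** we describe the invariant equations of every order. In **Section 3** we construct the three hierarchies (Proposition 1). In **Section 4** we find the restrictions that one higher symmetry places on a general evolution equation (Proposition 2), which answers the questions of [1] and [3] just mentioned. In **Section 5** we prove the classification (Theorem 1) and list the equations up to order seven. **Section 6** contains concluding remarks.

## 2 Invariants and the class of equations

All functions are analytic and all statements are local. We work over $\mathbb C$, which includes the real-analytic case. For an equation

$$u_t=K(x,u,u_x,\dots,u_{nx}),\qquad n\ge2, \tag{2.1}$$

the *separant* is $\sigma=\partial K/\partial u_{nx}\not\equiv0$. Let $K_*$ be the Fréchet derivative and put $[K,Q]=K_*Q-Q_*K$. A *symmetry* is a function $Q(t,x,u,\dots,u_{mx})$ with $Q_t=[K,Q]$. It is a *higher symmetry* unless it has the form $\tau(t)K+Y(t,x,u,u_x)$ of a contact symmetry. We use the standard fact [9] that a symmetry of order $m\ge2$ satisfies

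$$\partial Q/\partial u_{mx}=\tau(t)\,\sigma^{m/n}. \tag{2.2}$$

The projective part of (1.1) is generated by

$$\mathfrak g=\langle u_x,\,xu_x,\,x^2u_x,\,1,\,u,\,u^2\rangle\cong sl(2)\oplus sl(2).$$

It preserves $ds=S^{1/2}dx$, and hence $D=S^{-1/2}D_x$. Define the invariants

$$p=\{x,s\}=-\frac12\frac{S_{xx}}{S^2}+\frac58\frac{S_x^2}{S^3},\qquad p_i=D^ip.$$

The invariant $\Omega_1$ of [1] is $4-2p$. The chain rule for the Schwarzian derivative gives $\{u,s\}=p+1$.

Where $u_xS\ne0$, the functions $x,u,u_x,u_{xx},S,S_x,p,p_1,\dots$ are coordinates, and $\mathfrak g$ acts locally transitively on the first six. Since (1.2a) is invariant, the invariant equations are precisely

$$u_t=u_xS^{-1/2}F(p,p_1,\dots,p_{n-5}). \tag{2.3}$$

Here either $n\ge5$, or $F$ is a nonzero constant and $n=3$. The separant is

$$\sigma=S^{-n/2}A, \tag{2.4}$$

where $A=-\frac12\,\partial F/\partial p_{n-5}$ for $n\ge5$ and $A=-\frac12F$ for $n=3$.

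## 3 Three hierarchies of symmetry-integrable equations

Put $\mathcal E=D^3+2pD+p_1$. The following statement turns flows for $p(s,t)$ into equations of the form (2.3).

**Lemma 1.** *Suppose that a family of commuting flows can be written as*

$$p_{t_i}=\mathcal E\xi_i=(\mathcal E+2D)\eta_i,$$

*where $\xi_i,\eta_i$ are functions of $p,p_1,\dots$. Then the equations (2.3) with $F_i=\eta_i-\xi_i$ commute. A flow of order $n\ge5$ with separant $A$ gives an equation of order $n$ with separant $S^{-n/2}A$.*

**Proof.** Let a parametrised curve move by $x_{t_i}=\xi_ix_s$, $u_{t_i}=\eta_iu_s$. The time derivatives of $\{x,s\}$ and $\{u,s\}$ are $\mathcal E\xi_i$ and $(\mathcal E+2D)\eta_i$. The constraint $\{u,s\}-\{x,s\}=1$ is therefore preserved.

The commutator of two such motions has the same form, with $\mathcal E\xi=(\mathcal E+2D)\eta=0$. The highest derivatives in these relations show that $\xi$ and $\eta$ are constant, and then they vanish. So the motions commute. With $x$ as independent variable they read $u_{t_i}=u_xS^{-1/2}(\eta_i-\xi_i)$.

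The last claim follows by comparing leading terms in the flow and in

$$\mathcal EF_i=-2D\eta_i.\qquad\Box \tag{3.1}$$

### 3.1 The hierarchy of the 3rd-order equation (1.2a)

The Lenard recursion $F^0_3=1$, $DF^0_{n+2}=\mathcal EF^0_n$ gives the differential polynomials $F^0_5=p$, $F^0_7=p_2+\frac32p^2$, and so on. The KdV flows $p_t=DF^0_n$ commute. Lemma 1 applies with $\eta=-\frac12F^0_{n+2}$ and $\xi=\eta-F^0_n$. Hence

$$\mathcal H_0=\operatorname{span}\{u_xS^{-1/2}F^0_n:\ n=3,5,7,\dots\}$$

is commutative, and its members have constant $A$. This is the hierarchy of [1, Proposition 1]. For related constructions from motions of plane curves, see [10].

### 3.2 The hierarchies of the 5th-order equations (1.2b) and (1.2c)

Let $c_+=\frac13$ and $c_-=-\frac43$. For either sign put $\phi=p-c_\pm$ and $\theta^2=\mp\frac23$, so that

$$\{\phi-\tfrac12\theta^2,\ \phi-2\theta^2\}=\{p,\ p+1\}\quad\text{as sets.} \tag{3.2}$$

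We use fractional powers [11] of the operator

$$\mathcal L=\phi^{-1}\mathcal B+\tfrac12D,\qquad \mathcal B=D^3-\theta^2D.$$

Without its last term, $\mathcal L$ is the Degasperis-Procesi operator of [12]. For odd $n\ge5$ let $\mathcal N_n$ be the differential part of $\mathcal L^{n/3}\mathcal B^{-1}$, and put $\mathcal A_n=\mathcal N_n\mathcal B$.

**Proposition 1.** *The Lax equations*

$$\mathcal L_{t_n}=[\mathcal A_n,\mathcal L],\qquad n\ge5,\quad n\equiv\pm1\pmod 6, \tag{3.3}$$

*define flows for $p$ that satisfy the hypotheses of Lemma 1. The resulting equation $u_t=u_xS^{-1/2}F_n^\pm$ has order $n$, and its function $A$ is a nonzero multiple of $(p-c_\pm)^{-n/3}$.*

**Proof.** *The flows exist.* The operator $\mathcal L\mathcal B^{-1}=\phi^{-1}+\frac12(D^2-\theta^2)^{-1}$ is self-adjoint, so $\mathcal L^\dagger=-\mathcal B\mathcal L\mathcal B^{-1}$. A cube root is determined by its leading term, so $\mathcal L^{1/3}$ satisfies the same relation. Thus $\mathcal L^{n/3}\mathcal B^{-1}$ is self-adjoint for odd $n$. Its integral part is also self-adjoint, and so has order at most $-2$. Hence $\mathcal R_n=\mathcal L^{n/3}-\mathcal A_n$ has order at most one. Now

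$$[\mathcal A_n,\mathcal L]\mathcal B^{-1}=-\mathcal N_n\mathcal L^\dagger-\mathcal L\mathcal N_n=[\mathcal L,\mathcal R_n]\mathcal B^{-1}.$$

The middle expression is a differential operator and the last has order at most zero. This operator is therefore a function, and (3.3) equates it to $(\phi^{-1})_{t_n}$.

*The flows commute.* From $\partial_{t_n}\mathcal L^{m/3}=[\mathcal A_n,\mathcal L^{m/3}]$ we get

$$\partial_{t_n}\mathcal A_m-\partial_{t_m}\mathcal A_n-[\mathcal A_n,\mathcal A_m]=\partial_{t_m}\mathcal R_n-\partial_{t_n}\mathcal R_m-[\mathcal R_n,\mathcal R_m].$$

The left side is a differential operator times $\mathcal B$, and the right side has order at most one. So both vanish.

*The flows have the form required in Lemma 1.* For $\epsilon\in\{0,\theta\}$ write $\mathcal B=\mathcal B_\epsilon(D-\epsilon)$. Then $\mathcal L-\frac\epsilon2=\mathcal M(D-\epsilon)$ with $\mathcal M=\phi^{-1}\mathcal B_\epsilon+\frac12$, and (3.3) gives

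$$\mathcal M_{t_n}=\mathcal A_n\mathcal M-\mathcal M(D-\epsilon)\mathcal N_n\mathcal B_\epsilon.$$

So the 2nd-order equation $\mathcal M\psi=0$ is compatible with $\psi_{t_n}=(D-\epsilon)\mathcal N_n\mathcal B_\epsilon\psi$. Modulo the former equation, the latter becomes $\psi_{t_n}=f\psi_s+g\psi$, where $f,g$ are functions of $p,p_1,\dots$.

The ratio $\chi$ of two independent solutions thus satisfies $\chi_{t_n}=f\chi_s$. Its Schwarzian derivative is $\phi-2\theta^2$ for $\epsilon=0$ and $\phi-\frac12\theta^2$ for $\epsilon=\theta$. By (3.2), the two functions $f$ serve as $\xi$ and $\eta$.

*The leading term.* Give $D$ weight one and $p_i$ weight $i$. The flow has weight at most $n$, so it has the form $p_t=A(p)p_n+\cdots$. To find $A$ we may drop the terms of lower weight, that is, take $\mathcal L=\phi^{-1}D^3$ and $\mathcal B=D^3$. Linearise (3.3) at constant $\phi$ in the direction $e^{ks}$ and apply it to $e^{zs}$. This gives

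$$Ak^n\equiv\phi^{-n/3}\big((z+k)^n-z^n\big)\quad\text{modulo }(z+k)^3-z^3.$$

Setting $z+k=\zeta z$ with $\zeta=e^{2\pi i/3}$, we find $A=\phi^{-n/3}(\zeta^n-1)/(\zeta-1)^n\ne0$. $\Box$

We denote the span of the functions $u_xS^{-1/2}F^\pm_n$ by $\mathcal H_\pm$.

## 4 Necessary conditions for a higher symmetry

In this section no invariance is assumed.

### 4.1 Symbols

The $j$th *symbol* of $K$ is the symmetric polynomial

$$K_j(k_1,\dots,k_j)=\sum_{i_1,\dots,i_j}\frac{\partial^jK}{\partial u_{i_1x}\cdots\partial u_{i_jx}}\,k_1^{i_1}\cdots k_j^{i_j},\qquad K_0=K.$$

Its coefficients are functions on the jet space, and its degree in each variable is at most $n$. The Leibniz rule gives

$$(K_*G)_j=\sum_{I\subset\{1,\dots,j\}}K_{j-|I|+1}\Big(k_{I^c},\ \sum_{i\in I}k_i+D_x\Big)\,G_{|I|}(k_I), \tag{4.1}$$

where $D_x$ acts on the coefficients of $G_{|I|}$. The term with $I=\emptyset$ only differentiates the coefficients of $K_j$, so its degree is at most $\deg K_j$.

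Put $\Delta^K_j=K_1(k_1+\dots+k_j)-\sum K_1(k_i)$. If $D_x$ and the term $I=\emptyset$ are omitted from (4.1), the condition $[K,G]=0$ becomes, for $j\ge2$,

$$\Delta^K_jG_j-\Delta^G_jK_j+\big(\text{products of }K_i\text{ and }G_{j+1-i},\ 2\le i\le j-1\big)=0. \tag{4.2}$$

For $j=2$ we call the variables $l,k$. We also write

$$q=l^2+lk+k^2,\qquad P^n_j=(k_1+\dots+k_j)^n-k_1^n-\dots-k_j^n.$$

The *top form* of a polynomial is its homogeneous part of highest degree.

**Lemma 2** (Beukers [8]; see [4] and [5, Section 3.2]). *Let $n,m\ge2$ be different, and let $d_j=\gcd(P^n_j,P^m_j)$. Then $d_j=1$ for $j\ge4$. If $nm$ is even, then $d_2=lk$ and $d_3=1$. If $nm$ is odd, then $d_2$ divides $lk(l+k)q^2$ and $d_3=(k_1+k_2)(k_1+k_3)(k_2+k_3)$.*

*Moreover, $l+k$ divides $P_2^n$ once for odd $n$ and not at all for even $n$. The multiplicity of $q$ in $P^n_2$ is two for $n\equiv1$, one for $n\equiv5\pmod 6$, and zero otherwise.*

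We use this as follows. Suppose that nonzero forms $f,g$ satisfy $P^n_jg=P^m_jf$, and that $f$ has degree at most $n$ in each variable. Then $f=NP^n_j/d_j$, where $N$ has degree at most $1+\deg_{k_1}d_j$ in each variable. So $\deg f-n$ is at most $6$ for $j=3$ and at most $j$ for $j\ge4$. Since $k_1\nmid P^n_j$ for $j\ge3$, we obtain

$$\deg f\le n+3(j-1)\quad\text{and}\quad k_1^4\nmid f\qquad\text{if } j\ge3, \tag{4.3a}$$

$$\deg f\le n+2\qquad\text{if } j=2\text{ and }nm\text{ is even.} \tag{4.3b}$$

### 4.2 The quadratic and cubic relations

Consider symmetric polynomials $K_j,G_j$ with constant coefficients that satisfy (4.2). For $j=2$ the relation defines a symmetric rational function

$$T(l,k)=K_2/\Delta^K_2=G_2/\Delta^G_2.$$

Since $\Delta_3=\Delta_2(k_1,k_2)+\Delta_2(k_1+k_2,k_3)$, the relation for $j=3$ can be written as

$$\Delta^K_3W_G=\Delta^G_3W_K,\qquad W_K=K_3+\sum_{\rm cyclic}T(k_1+k_2,k_3)\,K_2(k_1,k_2),$$

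with $W_G$ defined likewise.

Suppose that $K_1$ and $G_1$ are odd, of different degrees $n,m\ge3$. Then $\Delta^K_3=d_3\Theta_K$ and $\Delta^G_3=d_3\Theta_G$. The polynomials $\Theta_K,\Theta_G$ are coprime, because their top forms are. We therefore have the following divisibility property.

**(D)** *If $d$ is a polynomial such that $dW_K$ and $dW_G$ are regular at a point, then $dW_K/\Theta_K$ is regular there.*

**Lemma 3.** *Under these assumptions, suppose that $lk$ divides $K_2$. Then $(l+k)(q-a)T$ is a polynomial for some constant $a$.*

**Proof.** Write $\gcd(\Delta^K_2,\Delta^G_2)=lk(l+k)h$. Up to a scalar, $h$ is preserved by the permutations of $(l,k,-l-k)$ and by $(l,k)\mapsto(-l,-k)$. Its top form divides $q^2$ and is symmetric up to a scalar, so it is a power of $q$. Hence $h$ is an invariant of this group. The invariants are generated by $q$ and $l^2k^2(l+k)^2$, so $h$ is a polynomial in $q$ of degree at most two.

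The reduced denominator of $T$ divides $(l+k)h$ and is symmetric up to sign. Suppose that the lemma fails. Then $h=(q-a)(q-a')$, possibly with $a=a'$, and the numerator of $T$ is prime to $h$. Since $q^3\nmid P^n_2$, the polynomial $K_2=T\Delta^K_2$ is also prime to $h$.

For large $\kappa$ choose $z,z'$ with

$$z^2-\kappa z+\kappa^2=a,\qquad z'^2-\kappa z'+\kappa^2=a',\qquad z/\kappa,\ z'/\kappa\to e^{i\pi/3}.$$

Consider the point $(k_1,k_2,k_3)=(z,\kappa-z,-z')$. There $q(k_1,k_2)=a$ and $q(k_1+k_2,k_3)=a'$.

After division by $\kappa$, the pairs $(k_1+k_3,k_2)$ and $(k_2+k_3,k_1)$ tend to $(0,e^{-i\pi/3})$ and $(-i\sqrt3,e^{i\pi/3})$. Neither limit is a zero of $(l+k)q$. So only the term containing $T(k_1+k_2,k_3)$ in $W_K$ and $W_G$ can be singular at our point, and (D) applies with $d=h(k_1+k_2,k_3)$. The value of $dW_K$ there is

$$(hT)(\kappa,-z')\,K_2(z,\kappa-z).$$

This is nonzero for large $\kappa$, because coprime polynomials in two variables have finitely many common zeros. Hence $\Theta_K\ne0$ at the point.

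On the other hand, put $f(y)=\Delta^K_2(y,\kappa-y)$. Since $K_1$ is odd,

$$\Theta_K=\frac{f(z)-f(z')}{\kappa\,(z-z')(\kappa-z-z')},$$

where the difference quotient means $f'(z)$ if $z=z'$. As $h$ divides $\Delta^K_2$, either $z,z'$ are distinct zeros of $f$, or $z=z'$ is a double zero. So $\Theta_K=0$, which is a contradiction. $\Box$

### 4.3 Dependence on the higher derivatives

Let $Q$ be a higher symmetry of (2.1). By (2.2) we can choose $\tau(t)$ so that $G=Q-\tau K$ has order $m\ge2$ with $m\ne n$. Then

$$[K,G]=G_t+\dot\tau K. \tag{4.4}$$

**Proposition 2.** *Let $b$ be the larger of $3$ and the order of $\sigma$. Then $b\le5$, and for all $j\ge1$*

$$\deg K_j\le n+(j-1)b,\qquad \deg G_j\le m+(j-1)b. \tag{4.5}$$

*At any point where both separants are nonzero, the homogeneous parts $\bar K_j,\bar G_j$ of these degrees satisfy (4.2). Their function $T$ is*

$$\bar T=\frac{(lk)^{b-1}N}{(l+k)\,q}, \tag{4.6}$$

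*where $N$ is a symmetric form of degree $5-b$, possibly zero. If $\sigma$ has order at least three, then $n$ and $m$ are odd.*

**Proof.** Put $e_j=\max(\deg K_j-n,\ \deg G_j-m)$. For now define $b=\max(3,e_2)$.

Suppose that (4.5) first fails at some $j\ge3$, and take the terms of degree $n+m+e_j$ in the $j$th symbol of (4.4). The products with $2\le|I|\le j-1$ have degree at most $n+m+(j-1)b$, so they do not contribute. Neither do the terms containing $D_x$, the terms with $I=\emptyset$, or the right side. What remains is a relation $P^n_jg=P^m_jf$, where $f$ is a multiple of the part of $K_j$ of degree $n+e_j$. At a generic point (4.3a) gives $e_j\le3(j-1)$, a contradiction. This proves (4.5).

The same comparison for $j=2$, with (4.3b), shows that $e_2\le2$ if $nm$ is even.

Now the terms of degree $n+m+(j-1)b$ in (4.4) give (4.2) for $\bar K_j,\bar G_j$. If $\bar K_2\ne0$, then $e_2\ge3$, so $n$ and $m$ are odd. The form $\bar K_2$ has degree $n+b$ and degree at most $n$ in each variable, so $(lk)^b$ divides it. By Lemma 3 and homogeneity, $(l+k)q\bar T$ is a form of degree $b+3$. It is divisible by $(lk)^{b-1}$, which gives (4.6).

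If $b>3$, then $\bar K_2\ne0$ at a generic point, so $b\le5$. In that case $N$ is a nonzero multiple of $1$ or $l+k$. Hence $\bar K_2=\sigma P_2^n\bar T$ contains the monomial $l^nk^b$, which means that $\sigma$ depends on $u_{bx}$. Conversely, if $\sigma$ depends on $u_{ix}$, then $K_2$ contains $l^nk^i$ and $e_2\ge i$. So the two definitions of $b$ agree, and the last claim also follows. $\Box$

**Corollary 1.** *If (2.1) has a higher symmetry and $n\ge6$, then $K$ is a polynomial in $u_{6x},\dots,u_{nx}$ of weight at most $n-5$, where $u_{ix}$ has weight $i-5$. An equation with a higher symmetry is linear in its highest derivative unless $n\in\{2,3,5\}$.*

**Proof.** By (4.5), a nonzero derivative $\partial^jK/\partial u_{i_1x}\cdots\partial u_{i_jx}$ has $\sum_r(i_r-5)\le n-5$. For $n=4$, the separant has order at most two by the last claim of Proposition 2. $\Box$

In particular, the fully nonlinear 7th-order equations of [1] have no higher symmetry. The same holds for the equations $u_t=u_{(2k+1)x}^{-k/(k+1)}$, $k\ge3$, of [3].

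## 5 Classification of the invariant equations

From now on $u_t=K$ is an equation (2.3) with a higher symmetry. With the derivatives up to order four fixed, $u_{(5+i)x}$ is a polynomial in $p,\dots,p_i$. So Proposition 2 shows that $F$ is a polynomial in $p_1,p_2,\dots$ with coefficients analytic in $p$, and that $A=A(p)$ in (2.4).

### 5.1 Reduction to invariant symmetries

**Lemma 4.** *Every symmetry is the sum of an element of $\mathfrak g$ and a symmetry that commutes with $\mathfrak g$.*

**Proof.** For $Y(t,x,u,u_x)$ let $\hat Y=\sum_iD_x^iY\,\partial/\partial u_{ix}-Y_{u_x}D_x$ be the prolonged contact field, and put $\delta=D_xY_{u_x}$. Then $\hat YD_x=D_x\hat Y+\delta D_x$. For any $Q$ of order $m\ge2$,

$$\frac{\partial[Q,Y]}{\partial u_{mx}}=(\hat Y+m\delta)\frac{\partial Q}{\partial u_{mx}}. \tag{5.1}$$

We first show that a symmetry $Y$ of order at most one lies in $\mathfrak g$. Formula (5.1) with $Q=K$ gives $(\hat Y+n\delta)\sigma=0$, that is,

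$$\frac{A'}{nA}\,\hat Yp=\frac{\hat YS}{2S}-\delta. \tag{5.2}$$

We have $\hat YS=g_0+g_1S$, where $g_0,g_1$ have order at most two. Prolonging twice gives

$$\hat Yp=\Big(2\delta-g_1-\frac{2g_0}{S}\Big)p-\frac58\frac{g_0S_x^2}{S^4}+f_1S_x+f_0,$$

where $f_0,f_1$ have order at most three. In the coordinates of Section 2, take the coefficient of $S_x^2$ in (5.2) if $A'\not\equiv0$, and that of $1/S$ otherwise. In both cases $g_0=0$.

For each $t$, therefore, $Y$ is a contact symmetry of the ordinary differential equation $S=0$. By a theorem of Lie (see [13]), the contact symmetries of a 3rd-order equation form an algebra of dimension at most ten. Here that algebra is the sum of $\mathfrak g$ and the irreducible $\mathfrak g$-module $\langle1,x,u,xu\rangle\sqrt{u_x}$.

Condition (5.2) says that $\hat Y$ preserves $\sigma^{-1/n}dx$ modulo contact forms. Its solutions thus form a Lie algebra containing $\mathfrak g$. If this algebra were larger than $\mathfrak g$, it would contain $Y=\sqrt{u_x}$. For this $Y$, with $\psi=u_x^{-1/2}$ and $\psi_{xx}=-\frac12S\psi$, we find

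$$\delta=\tfrac12\psi_x,\qquad \hat YS=\tfrac32\psi_xS,\qquad \hat Yp=\Big(\frac38-\frac p2\Big)\psi_x+\frac5{16}\frac{\psi S_x}{S}.$$

The term with $S_x$ in (5.2) forces $A'=0$, and then (5.2) reads $\psi_x=0$, which is false. So $Y\in\mathfrak g$ for each $t$, and $Y_t=[K,Y]=0$.

Now let $Q$ be any symmetry. By (2.2) and (5.1), a bracket with an element of $\mathfrak g$ lowers the order of $Q$ whenever that order is at least two. Sufficiently long iterated brackets therefore lie in $\mathfrak g$. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, it follows that $[Q,\mathfrak g]\subset\mathfrak g$. Every derivation of the semisimple algebra $\mathfrak g$ is inner, which proves the lemma. $\Box$

### 5.2 Expansion about the curves $u=x^w$

A symmetry that commutes with $\mathfrak g$ has the form (2.3), possibly with explicit dependence on $t$. By Proposition 2 it too is polynomial in $p_1,p_2,\dots$. The symmetry condition is then a polynomial identity in these variables, so it holds near $p_1=p_2=\dots=0$.

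Put $x=e^X$ and $u=e^U$. Equation (2.3) becomes

$$U_t=U_X\Sigma^{-1/2}F,\qquad \Sigma=\{U,X\}+\tfrac12(1-U_X^2),$$

with separant $\sigma=\Sigma^{-n/2}A(p)$ and

$$p=-\frac12\frac{\Sigma_{XX}}{\Sigma^2}+\frac58\frac{\Sigma_X^2}{\Sigma^3}-\frac1{2\Sigma}.$$

On the line $U=wX$ we have $p=1/(w^2-1)$ and $p_i=0$ for $i\ge1$. Let $w$ range over a small disc, avoiding $0$ and $\pm1$, on which the functions considered are defined and $A\ne0$.

From now on all symbols are taken in the variables $X,U$ and evaluated at $U=wX$. Invariant flows do not contain $X$ or $U$. Hence $k_1\cdots k_j$ divides their $j$th symbols, and the terms omitted in passing from (4.1) to (4.2) vanish.

**Lemma 5.** *A symmetry $Q$ that commutes with $\mathfrak g$ does not depend on $t$.*

**Proof.** The function $R=Q_t=[K,Q]$ is also such a symmetry, and $R_0=R_1=0$ by (4.1). Its first nonzero symbol would satisfy $\partial_tR_j=\Delta^K_jR_j$. This is impossible, because the right side has larger degree. By analyticity $R=0$. $\Box$

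Next we expand the invariance conditions $[K,e^{\pm X}U_X]=[K,e^{\pm U}]=0$ about $U=wX$. The terms of degree zero and one give

$$K_1(\pm1)=0,\qquad K_1(\pm w)=\pm K_0, \tag{5.3}$$

$$K_2(\pm1,k)=-\frac kw\,\Delta^K_2(\pm1,k),\qquad K_2(\pm w,k)=\mp\Delta^K_2(\pm w,k). \tag{5.4}$$

The terms of degree $j-1$ express $K_j$ at $k_1=\pm1,\pm w$ linearly through $K_0,\dots,K_{j-1}$. Put $\Pi(k)=(k^2-1)(k^2-w^2)$. Every invariant flow regular at $U=wX$ thus has the property

$$K_0=\dots=K_{j-1}=0\quad\Longrightarrow\quad k_1\Pi(k_1)\text{ divides }K_j. \tag{5.5}$$

Finally, (5.4) says that on the lines $\Pi(l)=0$ the quotient $K_2/\Delta_2^K$ agrees with

$$T_0(l,k)=-\frac1{w(l+k)}\Big[lk+w^2+\frac{(l^2-w^2)(k^2-w^2)}{1-w^2}\Big].$$

### 5.3 Commuting pairs

**Proposition 3.** *Two commuting equations of the form (2.3) with different orders lie together in one of $\mathcal H_0$, $\mathcal H_+$, $\mathcal H_-$.*

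**Proof.** Let their right sides be $K$ and $G$, of orders $n<m$. Each is a higher symmetry of the other. By Proposition 2, $n$ and $m$ are odd, and there are two cases. In **Case 1**, $A$ is constant and $b=3$. In **Case 2**, $A'\not\equiv0$ and $b=5$, and we shrink the disc so that $A'\ne0$.

**Step 1: the separant in Case 2.** The form $N$ in (4.6) is now a constant. The coefficient of $l^nk^5$ in $\bar K_2$ gives

$$\partial\sigma/\partial U_{5X}=nN\sigma, \tag{5.6}$$

so $N\ne0$. Hence $q$ divides $P^n_2$ and $P^m_2$, and $n,m\equiv\pm1\pmod 6$.

Divide $\bar K_j$ and $\bar G_j$ by the respective separants. The cubic relation (4.2) then determines $\bar K_3/\sigma$ from $n$, $m$ and $N$. Indeed, the difference of two solutions would have degree $n+10$, contrary to (4.3a). By scaling, $\bar K_3/\sigma$ is $N^2$ times a form that depends only on $n$ and $m$.

The coefficient of $k_1^nk_2^5k_3^5$ in $\bar K_3$ is $\partial^2\sigma/\partial U_{5X}^2$. With (5.6), it follows that $AA''/A'^2$ depends only on $n$ and $m$. The members of $\mathcal H_+$ of these orders give the value $1+3/n$. So $(A^{-3/n})''=0$, and for some constant $c$

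$$A=\text{const}\cdot(p-c)^{-n/3},\qquad N=\frac{2p^2}{3w(p-c)}. \tag{5.7}$$

The second formula follows from (5.6) and $\partial p/\partial U_{5X}=-2p^2/w$.

**Step 2: $K_1$ and $G_1$ are odd.** We use the first canonical density [9]. Linearising $[K,G]=0$ shows that $D_tG_*-[K_*,G_*]$ has order at most $n$. For $\Lambda=G_*^{-1/m}$, the operator $D_t\Lambda-[K_*,\Lambda]$ therefore has order at most $n-m-1\le-2$.

Taking residues, we see that $\rho=\sigma^{-1/n}$ is a conserved density of $U_t=K$, with a flux that does not contain $X$ or $U$. At $(k,-k)$, the second symbol of this conservation law reads

$$\rho_2(k,-k)\,\big(K_1(k)+K_1(-k)\big)=0.$$

The density is a multiple of $\Sigma^{1/2}$ or $\Sigma^{1/2}(p-c)^{1/3}$. It is nonlinear in its highest derivative, so $\rho_2(k,-k)\not\equiv0$. Hence $K_1$ is odd.

We claim that $\bar T$ has a pole along $l+k=0$. In Case 2 this is (4.6). In Case 1, the polynomial $K_2-T_0\Delta^K_2$ is divisible by $lk\,\Pi(l)\Pi(k)$. So $(l+k)q(\bar T-\bar T_0)$ is a form of degree six divisible by $(lk)^4$, where

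$$\bar T_0=-\frac{l^2k^2}{w(1-w^2)(l+k)}.$$

Thus $\bar T=\bar T_0$, and the claim holds. It follows that $K_2(k,-k)\not\equiv0$. Restricting $K_2\Delta^G_2=G_2\Delta^K_2$ to $l=-k$ now shows that $G_1$ is odd.

**Step 3: the quadratic symbol.** By Lemma 3 there is an $a$ for which $(l+k)(q-a)(T-T_0)$ is a polynomial. Its degree is at most $b+3$, and $\Pi(l)\Pi(k)$ divides it. Therefore $T=T_0$ in Case 1, while in Case 2

$$T=T_0+N\,\frac{\Pi(l)\Pi(k)}{(l+k)(q-a)}. \tag{5.8}$$

This formula determines $a$ as an analytic function of $w$. Steps 4 to 6 concern Case 2, and we put $y=ap$.

**Step 4: an algebraic condition.** Let $k_1,k_2,k_3$ be the roots of $k^3-ak=\lambda$ for generic $\lambda$. They give a point of the conic $q(k_1,k_2)=a$ in the plane $k_1+k_2+k_3=0$. At this point $d_3\ne0$ and $k_i^2\ne a$.

By (D), the function $(k_1+k_2+k_3)W_K/\Delta^K_3$ is regular there. On the plane we have $\Delta^K_3=\Delta^K_2(k_i,k_j)$ for $i\ne j$. So this function restricts to $\sum_{\rm cyclic}r(k_3)T(k_1,k_2)$, where

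$$r(k)=\lim_{l\to-k}(l+k)T(l,k)=\frac pw\,\Pi(k)+N\frac{\Pi(k)^2}{k^2-a}.$$

The poles along the conic must cancel, so $\sum_i r(k_i)/(k_i\Pi(k_i))=0$. Using $\sum k_i^{-1}=-a/\lambda$, $\sum k_i^2=2a$ and $\sum k_i^4=2a^2$, we obtain

$$N\big(2a^2-2a(1+w^2)+3w^2\big)=ap/w. \tag{5.9}$$

By (5.7) and $w^2p=p+1$, this is

$$4y^2-(11p+4-3c)\,y+6p(p+1)=0. \tag{5.10}$$

**Step 5: a differential condition.** By the definition of the symbols, $K_2(l,k)/l\to\partial_wK_1(k)$ as $l\to0$. With $V(k)=T(0,k)$, this gives

$$\partial_wK_1(k)=V(k)\,\big(K_1'(k)-K_1'(0)\big). \tag{5.11}$$

Now regard $\lambda=k^3-ak$ as a function of $k$, and use the basis $1,k,k^2$ of $\mathbb C(k)$ over $\mathbb C(\lambda)$. From (5.8) and (5.9),

$$V=V_0k+V_1\frac{k^2-\frac23a}{\lambda},\qquad V_0=Nw^2-wp,\qquad V_1=wp+Nw^2(a-1-w^2).$$

Modulo $\mathbb C(\lambda)$ we then have

$$V\lambda_k\equiv(2aV_0+3V_1)\,k,\qquad V_k\equiv-V_1k/\lambda.$$

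Since $q-a$ divides $\Delta^K_2$, we have $\sum K_1(k_i)=0$ for the roots in Step 4. Differentiation in $\lambda$ gives $\sum K_1'(k_i)/(3k_i^2-a)=0$. By Lagrange interpolation, $K_1'$ has no component along $k^2$. So

$$K_1'(k)-K_1'(0)=\mu(\lambda)+\nu(\lambda)k$$

with polynomials $\mu,\nu$ depending on $w$. Here $\nu$ is odd, because $K_1'$ is even.

Differentiate (5.11) in $k$, and put $E=a_w+2aV_0+3V_1$. The component along $k^2$ is $E\nu_\lambda=0$.

Suppose that $E\not\equiv0$. Then $\nu=0$, and the component along $k$ becomes $E\lambda\mu_\lambda=V_1\mu$. Hence $(n-1)/3=\deg\mu=V_1/E$. The same argument applies to $G$ and gives $m=n$, a contradiction. So $E=0$. As $p_w=-2wp^2$, this is the linear equation

$$\frac{dy}{dp}=\frac32+\frac{5y-6p-3}{3(p-c)}. \tag{5.12}$$

**Step 6: the value of $c$.** The general solution of (5.12) is

$$y=\tfrac34p+\tfrac35+\tfrac9{20}c+C(p-c)^{5/3}.$$

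Relation (5.10) persists under analytic continuation, and it forces $y=O(p)$ as $p\to\infty$. So $C=0$. By (5.10) again, the linear polynomial $y$ divides $p(p+1)$. Two possibilities remain:

$$c=\tfrac13,\quad y=\tfrac34(p+1);\qquad\text{or}\qquad c=-\tfrac43,\quad y=\tfrac34p. \tag{5.13}$$

**Step 7: uniqueness.** Let $\mathcal H=\mathcal H_0$ in Case 1, and let $\mathcal H=\mathcal H_\pm$ in Case 2 with $c=c_\pm$. Fix $w$. The preceding steps also apply to pairs in $\mathcal H$, so every member of $\mathcal H$ has the same function $T$ as $K$ and $G$.

Let $\omega\ne0$ be the first symbol of $K-\hat K$ for some $\hat K\in\mathcal H$. It is odd and vanishes at $k=1$, so its degree is odd and at least three. In Case 2, $q-a$ divides $\omega(l+k)-\omega(l)-\omega(k)$, so the degree is $\pm1$ modulo $6$ by Lemma 2. In both cases $\deg\omega$ is the order of a member of $\mathcal H$, which can be subtracted to lower the degree.

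We thus find $\hat K,\hat G\in\mathcal H$, of orders $n$ and $m$, with $\hat K_1=K_1$ and $\hat G_1=G_1$. Put $\tilde K=K-\hat K$ and $\tilde G=G-\hat G$. By (5.3) and the equality of the functions $T$, their symbols vanish for $j\le2$.

Suppose that $j\ge3$ is the first index at which they do not both vanish. Subtracting the relations (4.2) for the two commuting pairs gives

$$\Delta^K_j\tilde G_j=\Delta^G_j\tilde K_j.$$

So both symbols are nonzero, and (4.3a) applies to the top form of $\tilde K_j$. But by (5.5) this top form is divisible by $k_1^5$, a contradiction. Hence all symbols of $\tilde K$ and $\tilde G$ vanish. By analyticity, $K=\hat K$ and $G=\hat G$. $\Box$

### 5.4 The classification

**Theorem 1.** *An analytic evolution equation $u_t=K$ of any order $n\ge2$ that is invariant under (1.1) admits a higher symmetry if and only if $K$ belongs to one of the hierarchies $\mathcal H_0$, $\mathcal H_+$, $\mathcal H_-$. If $\mathcal H$ is that hierarchy, then the algebra of all symmetries, including those that depend explicitly on $x$ and $t$, is $\mathfrak g\oplus\mathcal H$.*

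**Proof.** The hierarchies are commutative and invariant by Section 3. So every element of $\mathfrak g\oplus\mathcal H$ is a symmetry of every $K\in\mathcal H$.

Conversely, suppose that $K$ has a higher symmetry. By Lemmas 4 and 5 and by (2.2), every symmetry has the form $Z+\tau K+G$. Here $Z\in\mathfrak g$, $\tau$ is constant, and $G$ is either zero or a $t$-independent flow (2.3) of order different from $n$. For a higher symmetry, $G\ne0$. Whenever $G\neq0$, Proposition 3 places $K$ and $G$ in the same hierarchy. That hierarchy is determined by the separant of $K$. $\Box$

**Corollary 2.** *The equations (2.3) of order at most seven with a higher symmetry are those with*

$$F=C_1+C_2\,p+C_3\big(p_2+\tfrac32p^2\big)$$

*or, with $\phi=p-c_\pm$,*

$$F=C_2\,\phi^{-2/3}+C_3\Big(\phi^{-7/3}p_2-\tfrac76\phi^{-10/3}p_1^2+\tfrac32\phi^{-1/3}\mp\phi^{-4/3}\Big).$$

**Proof.** Only $\mathcal H_\pm$ needs a calculation. By Corollary 1, $F$ has weight at most two in $p_1,p_2$. By (3.1), $p_1F$ is a total derivative. Hence $F=f_0(p)+f_2p_2+\frac12f_2'p_1^2$, with $f_2=C_3\phi^{-7/3}$ by Proposition 1. The first symbol is

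$$K_1=-\tfrac12\Sigma^{-3/2}k(k^2-1)\big[f_0-2p(k^2-w^2)(f_0'-2pf_2k^2)\big].$$

Impose $\sum K_1(k_i)=0$ as in Step 5. The power sums of degrees $1,3,5,7$ are $0$, $3\lambda$, $5a\lambda$, $7a^2\lambda$. With (5.13) we obtain

$$3\phi f_0'+2f_0=\tfrac32\phi\big(\phi\pm\tfrac43\big)f_2,$$

whose general solution is the one stated. This family is two-dimensional, so it equals the span of $F_5^\pm$ and $F_7^\pm$. $\Box$

For $C_3=0$ the second family gives (1.2b) and (1.2c), up to a constant factor. Their 7th-order symmetries were computed in terms of $S$ in [2].

## 6 Concluding remarks

For equations invariant under (1.1), one higher symmetry implies an infinite commuting hierarchy. There are three such hierarchies, and they begin with the three equations (1.2). The hierarchy $\mathcal H_0$ has members of every odd order $n\ge3$, and each of $\mathcal H_\pm$ has members of every order $n\ge5$ with $n\equiv\pm1\pmod 6$. No equation of even order occurs, and no new hierarchy begins at order seven or above. The assumption of a 9th-order symmetry in [1, Proposition 4] is exactly what separates $\mathcal H_0$ from $\mathcal H_\pm$.

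Proposition 2 and Corollary 1 hold for every analytic equation (2.1). The classification uses the full group (1.1). Its first differential invariant has order five, which is why polynomial dependence on $u_{6x},u_{7x},\dots$ yields regularity along $u=x^w$. For the larger class of [2], with projective invariance in $u$ alone, this step does not apply, and we have not classified that class.
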